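# Net lepton asymmetry from gravity induced neutrino–antineutrino oscillation: a covariant formula at order $T^2$

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that gravity induced oscillation can give a thermal gas of Majorana neutrinos, initially at zero chemical potential, a net lepton asymmetry, and we calculate it. Only minimal coupling to gravity is needed. The asymmetry is of order $T^2$, parametrically larger than that of the gravitational anomaly by $(T/H)^2$, where $H$ is the curvature scale. For an arbitrary geometry between two static eras, it is an integral of the Riemann tensor along geodesics. In the Bianchi II universe we also derive it independently from the exact levels. There the shear fixes the mixing angle, and the equilibrium asymmetry $B_0T^2/6$ cancels against an unpaired level. Oscillation then produces an asymmetry of the opposite sign, with relative size twice the mean conversion probability. For chiral gravitational waves we obtain a positive response kernel and its closed form at long wavelengths. Collisions are neglected throughout.

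## I. Introduction

The weak interaction identifies the negative and positive helicity states of a Majorana particle as neutrino and antineutrino. Any field that turns the spin relative to the momentum therefore converts one into the other, and gravity is such a field. For cosmology, the important question is whether the conversion leaves a net excess.

Mukhopadhyay [1] proposed that the axial part $B_a$ of the spin connection splits the two states and drives an oscillation with probability $\sin^22\theta\,\sin^2\delta$. He suggested that this leads to leptogenesis in an anisotropic Bianchi II era. The angle $\theta$ was left free, $B_a$ depends on the tetrad, and the asymmetry due to oscillation was not calculated. An angle was later extracted from an effective mass matrix [2]. Asymmetries of order $B_0T^2$ have been estimated by inserting the split energies into plane-wave Fermi distributions, in Bianchi universes [3] and recently around primordial black holes [4]. These estimates also depend on the tetrad.

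Covariant helicity flip has been studied near black holes [5], in anisotropic universes [6], in cosmic inhomogeneities [7] and in plane waves [8]. A possible link to lepton asymmetry was mentioned in [9]. However, the two directions of conversion are equally probable along a geodesic, so spin precession alone leaves a symmetric gas symmetric. The established covariant source of an excess is the gravitational anomaly [10–13], which gives a density of order $H^3$. Finally, the spin kinetic equation of Liu, Mameda and Huang [14] contains a curvature term at first order in $\hbar$. It is the closest antecedent of our transport equation.

The goal of this paper is to obtain the net asymmetry that the oscillation produces. To our knowledge the following results are new.

1. A tetrad independent formula for the asymmetry in an arbitrary geometry, eqns. (6) and (7), with a controlled remainder.
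2. Its value, its sign and a bound for every history of the Bianchi II model of [1], eqns. (23) and (24).
3. Its value for chiral gravitational waves, eqns. (27) and (28).

We derive the general formula in §II and apply it in §III. In §IV we discuss the size of the effect, and §V is a summary.

## II. Formalism

### A. Majorana field in curved space-time

We set $\hbar=c=k_B=1$ and $[\nabla_\rho,\nabla_\sigma]V^\mu=R^\mu{}_{\nu\rho\sigma}V^\nu$. Consider a smooth metric

$$
ds^2=-\mathcal N^2dt^2+g_{jk}\,dx^jdx^k \tag{1}
$$

with closed oriented slices. For $t\le t_i$ and for $t\ge t_f$, let $\mathcal N=1$ and let $g_{jk}$ be independent of time. These static eras serve to define particles. In between, we assume no symmetry, weak field or field equation.

We use a triad Fermi-transported along the normals and absorb $(\det g_{jk})^{1/4}$ into the spinor. A field of Majorana mass $m$ then obeys

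$$
i\partial_t\psi=\mathcal N^{1/2}(\tau_1D+\tau_3m)\,\mathcal N^{1/2}\psi . \tag{2}
$$

Here $\tau_1=\gamma^5$ and $\tau_3=\gamma^0$ are Pauli matrices acting on the upper and lower components. The operator $D=-i\sigma^j\nabla_j$ is the two-component Dirac operator of the slice, whose spin connection we write as $\partial_j-iA_j$.

In a static era, each eigenvalue $\lambda$ of $D$ gives one Majorana mode of energy $E=\sqrt{\lambda^2+m^2}$. The sign of $\lambda$ is the helicity, so $\lambda<0$ is a neutrino and $\lambda>0$ an antineutrino. This definition does not depend on the triad.

The initial occupations are $f(E)=(e^{E/T}+1)^{-1}$. In the final era we measure

$$
L_w=-\sum_j w(\lambda_j)\,\langle a_j^\dagger a_j\rangle , \tag{3}
$$

where $w$ is a fixed smooth odd function of $\lambda/T$, a symbol of order zero. The choice $w=\lambda/E$ gives the time-averaged, normal-ordered lepton charge. Letting $w\to\operatorname{sgn}\lambda$ in the leading coefficient gives the number asymmetry $L=N_\nu-N_{\bar\nu}$.

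We expand at large $T$, with the geometry and the ratio $m/T>0$ fixed. Physically, both $T$ and $m$ are large compared with the rates at which the geometry varies. Constants in error terms may depend on the geometry, on $m/T$ and on $w$.

### B. Oscillation probability and net asymmetry

At leading WKB order, a massive spinor is parallel transported along a timelike geodesic [15]. We label the geodesics by their initial data, with measure $d\Gamma=d^3x\,d^3p/(2\pi)^3$.

Let $\mathcal W$ be the rotation of the rest-frame spin. It consists of a boost from rest to $\mathbf p_i$, parallel transport, and a boost from $\mathbf p_f$ back to rest. Let $W$ be its lift to $SU(2)$. The conversion probability, in either direction, is

$$
P=\tfrac12\,(1-\mathbf n\cdot\hat{\mathbf p}_i),\qquad \mathbf n=\mathcal W^{-1}\hat{\mathbf p}_f . \tag{4}
$$

Now advance the initial data for a time $s$ along the geodesic flow of the initial static metric. This describes the same particle emitted earlier by $s$. Let $\varphi$ be the azimuth of $\mathbf n$ about $\hat{\mathbf p}_i$, measured in a frame parallel along this flow. We put $\omega=d\varphi/ds$. Up to sign, this is the rate at which the phase of the conversion amplitude, relative to the survival amplitude, changes with the emission time.

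Next, let $u$ be the four-velocity, and let $J$ be the Jacobi field that equals $\partial_t$ in the initial era. Choose a right-handed orthonormal triad $(e_1,e_2,\hat{\mathbf p}_f)$ on the final slice, and parallel transport $e_1,e_2$ back along the geodesic. Define

$$
\mathcal B=\frac12\int_{t_i}^{t_f} R_{\mu\nu\rho\sigma}\,e_1^\mu e_2^\nu J^\rho u^\sigma\,d\tau . \tag{5}
$$

**Our main result is**

$$
\boxed{\,L_w=2\int d\Gamma\,f'(E_i)\,w(p_f)\,\mathcal B+O(T).\,} \tag{6}
$$

**If $\sup P<1$, the leading number asymmetry is also given by**

$$
\boxed{\,L=2\int d\Gamma\,[-f'(E_i)]\,P\,\omega .\,} \tag{7}
$$

The quantities $\mathcal B$, $P$ and $\omega$ depend only on the initial position and velocity, so both integrals scale as $T^2$.

Equation (6) shows that $\mathcal B$ is the covariant replacement for $B_0$. It is the work done by the spin–curvature force, with energy measured by $J$, on a particle that ends with positive helicity. Equation (7) shows that the net number asymmetry is due entirely to oscillation.

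### C. Derivation of the curvature formula

Put $\epsilon=1/T$ and measure $p$, $m$ and $E$ in units of $T$ in the symbols. We use the standard Weyl calculus on half-densities [16], in which symbols are independent of coordinates through order $\epsilon$. Products have symbol

$$
ab+\frac{i\epsilon}{2}\{a,b\}+O(\epsilon^2),\qquad \{a,b\}=\partial_xa\,\partial_pb-\partial_pa\,\partial_xb .
$$

An operator with a rapidly decreasing symbol has trace norm $O(\epsilon^{-3})$. Its trace is $(2\pi\epsilon)^{-3}$ times the phase-space integral of the matrix trace of the symbol. An operator of order $-2$ has Hilbert–Schmidt norm $O(\epsilon^{-3/2})$.

*Pair creation.* We first separate positive and negative frequencies by the Foldy–Wouthuysen method [17, 18]. Conjugation by

$$
Y=\exp\!\left[\tfrac i2\,\tau_2\arctan(D/m)\right]
$$

diagonalizes eqn. (2) exactly in the static eras. In between, the Hamiltonian multiplied by $\epsilon$ has leading symbol $\mathcal NE\,\tau_3$. Its off-diagonal part is $\epsilon K$, with $K$ of order zero.

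A further conjugation by the exponential of the operator with symbol $\epsilon\tau_3K/(2\mathcal NE)$ cancels this part. The new off-diagonal part is $\epsilon^2$ times an operator of order $-1$. Repeating the step leaves $\epsilon^3$ times an operator of order $-2$. Both extra conjugations are the identity in the static eras.

By Duhamel's formula, the Bogoliubov coefficients therefore satisfy

$$
\|\alpha-V\|=O(\epsilon^2),\qquad \sum_{j,l}|\beta_{jl}|^2=O(\epsilon).
$$

Here $V$ is the unitary two-component evolution generated by the upper block, whose symbol is $H_0+\epsilon H_1+\dots$ with $H_0=\mathcal NE$. The final occupations are $\sum_l[\,|\alpha_{jl}|^2f_l+|\beta_{jl}|^2(1-f_l)]$. Hence

$$
L_w=-\operatorname{Tr}\,[\,w(D_f)\,\rho(t_f)]+O(\epsilon^{-1}),\qquad \rho=Vf(E_i)V^\dagger . \tag{8}
$$

*Functions of $D$.* For a smooth function $F$ of symbol type, $F(\epsilon D)$ has symbol $F_0+\epsilon F_1+O(\epsilon^2)$, with

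$$
F_0=F(\sigma^jp_j),\qquad F_1=-\tfrac12\big(A_j\,\partial_{p_j}F_0+\partial_{p_j}F_0\,A_j\big). \tag{9}
$$

To verify this, rotate the triad by $U(x)\in SU(2)$. The connection $A_j$ acquires the inhomogeneous term $-i(\partial_jU)U^\dagger$. By the product rule, $F_1$ acquires $i/2$ times the anticommutator of $(\partial_jU)U^\dagger$ with the rotated $\partial_{p_j}F_0$. The two sides of the second equation thus transform alike.

It is therefore enough to check it at the origin of normal coordinates, in a radially parallel triad. There $A_j=0$. Also $F_1=0$, because in the functional calculus it is linear in the subprincipal symbol of $D$ and in the first derivatives of the triad, all of which vanish there.

Write $\rho_0+\epsilon\rho_1$ for the symbol of $\rho$. We shall see that $\rho_0$ is scalar. Since $w$ is odd, $w(\sigma^jp_j)=w(p)\,\boldsymbol\sigma\cdot\hat{\mathbf p}$ is traceless, and the $\epsilon^{-3}$ term of eqn. (8) vanishes. At the next order the Poisson bracket integrates to zero. Using eqn. (9) and integrating by parts in $p$, we get

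$$
L_w=-\frac{\epsilon}{(2\pi\epsilon)^3}\int d^3x\,d^3p\;w(p)\,
\operatorname{tr}\!\big[\boldsymbol\sigma\cdot\hat{\mathbf p}\,(\rho_1+A_j\partial_{p_j}\rho_0)\big]_{t_f}+O(\epsilon^{-1}). \tag{10}
$$

Initially $\rho_0=f(E)$, and eqn. (9) gives $\rho_1=-A_j\partial_{p_j}\rho_0$. Thus *the initial equilibrium state has no asymmetry of order $T^2$*, whatever the spatial geometry. This agrees with the known vanishing of the second Weyl coefficient of $D$ [19].

*Transport.* Let $d/dt=\partial_t+\{\,\cdot\,,H_0\}$ be the derivative along geodesics. Expanding the von Neumann equation, with $H_0$ and $\rho_0$ scalar, gives

$$
\frac{d\rho_0}{dt}=0,\qquad \frac{d\rho_1}{dt}=-i[H_1,\rho_1]+\{H_1,\rho_0\}. \tag{11}
$$

The last term is the counterpart of the curvature term in [14]. The residual in the equation for $\partial_t\rho$ is $\epsilon^2$ times a rapidly decreasing symbol. Since $V$ is unitary, the resulting error in trace norm is $O(\epsilon^{-1})$, as used in eqn. (10).

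The equation $i\,dW/dt=H_1W$, with $W(t_i)=1$, is the leading WKB transport of the two-spinor. On WKB states $Y^{-1}$ is the boost from rest. So $W(t_f)$ is the matrix of §II.B, up to a phase that drops out of the trace in eqn. (10).

The vector field $X=\{\,\cdot\,,\rho_0\}$ commutes with $d/dt$, because $\rho_0$ is conserved. On the initial data it is $X=f'(E_i)\,\partial_s$. Applying $X$ to the equation for $W$ shows that $i(XW)W^\dagger$ solves the second of eqns. (11) with zero initial value. Hence $\rho_1=W\rho_1(t_i)W^\dagger+i(XW)W^\dagger$, and

$$
\big(\rho_1+A_j\partial_{p_j}\rho_0\big)_{t_f}
=i\big[XW-iA_f(X)W+iWA_i(X)\big]W^\dagger
\equiv i(\nabla_XW)W^\dagger . \tag{12}
$$

Here $A_i(X)$ and $A_f(X)$ are the connections contracted with the displacements of the two end points. All dependence on the triad has combined into a covariant derivative.

Introduce the one-form

$$
\Lambda=\operatorname{tr}\big[\boldsymbol\sigma\cdot\hat{\mathbf p}_f\;i(\nabla W)W^\dagger\big]
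=e_2\cdot(\nabla\mathcal W)\mathcal W^{-1}e_1 .
$$

Both expressions give the component along $\hat{\mathbf p}_f$ of an infinitesimal rotation. Using Liouville's theorem and restoring units, eqn. (10) becomes

$$
L_w=-\int d\Gamma\,f'(E_i)\,w(p_f)\,\Lambda(\partial_s)+O(T). \tag{13}
$$

*Curvature.* Of the three factors in $\mathcal W$, the initial boost is covariantly constant along $\partial_s$. The final boost has spatial block $\delta_{ab}+p_ap_b/[m(E+m)]$, whose variation has no component with both indices transverse to $\mathbf p_f$. The end slices have no extrinsic curvature. Therefore only parallel transport contributes to $\Lambda(\partial_s)$.

The variation of the world line under $\partial_s$ is $-J$, up to a multiple of $u$. A family of parallel vectors consequently obeys

$$
\nabla_u\nabla_se_1^\mu=-R^\mu{}_{\nu\rho\sigma}e_1^\nu u^\rho J^\sigma .
$$

Contracting with $e_2$ and integrating gives $\Lambda(\partial_s)=-2\mathcal B$. This proves eqn. (6).

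### D. Derivation of the oscillation formula

Suppose $\sup P<1$, so that $\mathbf n$ stays away from $-\hat{\mathbf p}_i$. Choose locally a right-handed orthonormal triad $(\mathbf a_1,\mathbf a_2,\hat{\mathbf p}_i)$. The shortest rotation from $\hat{\mathbf p}_i$ to $\mathbf n$ takes it to $(\mathbf a_1',\mathbf a_2',\mathbf n)$. With $e_{1,2}=\mathcal W\mathbf a'_{1,2}$,

$$
\Lambda=\kappa+(\mathbf a_2\cdot\nabla\mathbf a_1-\mathbf a_2'\cdot\nabla\mathbf a_1'),\qquad
\kappa=e_2\cdot\nabla e_1-\mathbf a_2\cdot\nabla\mathbf a_1 . \tag{14}
$$

The form $\kappa$ is independent of the choice of $\mathbf a_{1,2}$, so it is defined globally away from $p_i=0$ and $p_f=0$.

Along $\partial_s$ we may take the unprimed triad parallel. The shortest rotation has Euler angles $(\varphi,\Theta,-\varphi)$, with $\cos\Theta=1-2P$. Its angular velocity about $\mathbf n$ is $(\cos\Theta-1)\,\omega$. The parenthesis in eqn. (14), evaluated on $\partial_s$, is therefore $2P\omega$.

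It remains to show that $\kappa$ does not contribute when $w(p_f)=1$. Integration by parts gives

$$
\int d\Gamma\,\kappa(X)=\int d\Gamma\,f\,\big(\partial_{x^j}\kappa_{p_j}-\partial_{p_j}\kappa_{x^j}\big). \tag{15}
$$

The singular sets give no boundary term. Near them $|\kappa|\le C(1+1/p_i+1/p_f)$, which is locally square integrable. They have codimension three, so a cutoff at distance $r$ has a gradient with $L^2$ norm $O(r^{1/2})$.

The parenthesis in eqn. (15) is the contraction of $d\kappa$ with the Poisson tensor, which is invariant under the geodesic flow. Each of the two terms of $\kappa$ can thus be evaluated on its own slice. Any transverse basis may be used, since changing it adds a closed form.

Take normal coordinates and a radially parallel triad. Choose the transverse basis to depend only on the triad components of the momentum. At the origin, the $dx^j$ component of the term vanishes for every $p$, and the $dp_j$ component has zero $x$-derivative. The integrand of eqn. (15) therefore vanishes, and eqn. (13) reduces to eqn. (7).

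## III. Asymmetry in specific space-times

### A. Bianchi II universe

After a change of spatial coordinates, the metric used in [1] is

$$
ds^2=-dt^2+R^2(dx^2+dy^2)+S^2(dz+x\,dy)^2 . \tag{16}
$$

We take $(x,y,z)$ right-handed. The scale factors $R(t)$ and $S(t)$ are arbitrary smooth positive functions, constant outside $[t_i,t_f]$. We work per unit volume and count helicities sharply. The calculation does not use eqn. (6) or (7).

*Levels.* In the homogeneous triad,

$$
D=-\frac iR\big[\sigma_1\partial_x+\sigma_2(\partial_y-x\partial_z)\big]-\frac iS\,\sigma_3\partial_z+b,\qquad b=\frac{S}{4R^2}. \tag{17}
$$

The term $b$ is the axial potential $B_0$ in this triad, up to conventions of sign and normalization.

The spectrum is known [12, 20]. On modes $e^{ikz}$ the transverse operator is that of a Landau problem, with $|k|/2\pi$ states per coordinate area in each level. For $n\ge1$ there is a time-independent basis in which

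$$
D=b+p\,(\sigma_3\cos\vartheta+\sigma_1\sin\vartheta),\qquad
p_3=p\cos\vartheta=\frac kS,\qquad p_\perp=p\sin\vartheta=\frac{\sqrt{2n|k|}}{R}. \tag{18}
$$

For $p>b$, such a level contains an antineutrino and a neutrino, with $\lambda_\pm=b\pm p$ and energies $E_\pm$. The level $n=0$ has only $\lambda=b+|p_3|$. It is an antineutrino with no partner.

The measure per proper volume is $\sum_n\int b|p_3|\,dp_3/\pi^2$. Since $p_\perp^2$ has spacing $8b|p_3|$, this is a Riemann sum for $d^3p/(2\pi)^3$.

*Equilibrium.* With $v=p/E$, the paired levels have the neutrino excess

$$
n_b=2b\int\frac{d^3p}{(2\pi)^3}\,v\,(-f')=\frac{2b}{\pi^2}\int_0^\infty pf\,dp
\;\xrightarrow{\;m\ll T\;}\;\frac{bT^2}{6}, \tag{19}
$$

up to $O(T)$. This is the type of term obtained in [3]. However, the unpaired level holds $\int b|p_3|f\,dp_3/\pi^2=n_b+O(T)$ antineutrinos per unit volume. The two contributions cancel.

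*Oscillation.* The evolution conserves $k$ and $n$. In a paired level, rotate the spinor by $\vartheta$ about the second axis and then apply $Y$. With $\xi_\pm=\arctan(\lambda_\pm/m)$ and $\zeta=(\xi_+-\xi_-)/2$, the Hamiltonian becomes exactly

$$
\tau_3\operatorname{diag}(E_+,E_-)-\frac{\dot\vartheta}{2}\cos\zeta\;\sigma_2
-\frac{\tau_2}{2}\Big[\operatorname{diag}(\dot\xi_+,\dot\xi_-)+\dot\vartheta\sin\zeta\;\sigma_1\Big]. \tag{20}
$$

The last term and its time derivatives are bounded uniformly in $k$, $n$ and $T$. It vanishes in the static eras and connects states separated by about $2E$. The two conjugations of §II.C therefore give $\beta=O(E^{-2})$, and $\alpha$ equals a unitary $2\times2$ matrix up to $O(E^{-2})$.

Moreover, $E_+-E_-=2bv+O(1/T)$ and $\cos\zeta=m/E+O(1/T)$. Up to a phase and an error $O(1/T)$, the unitary matrix is the propagator of

$$
i\frac{d}{dt}\begin{pmatrix}c_{\bar\nu}\\c_\nu\end{pmatrix}
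=\Big(bv\,\sigma_3-\frac{m\dot\vartheta}{2E}\,\sigma_2\Big)\begin{pmatrix}c_{\bar\nu}\\c_\nu\end{pmatrix},\qquad
\dot\vartheta=\frac{\sin2\vartheta}{2}\Big(\frac{\dot S}{S}-\frac{\dot R}{R}\Big). \tag{21}
$$

Its transition probability is $P$. Over an interval in which the coefficients are nearly constant, we recover the form $P=\sin^22\theta\,\sin^2\delta$ of [1], with

$$
\tan2\theta=\frac{m|\dot\vartheta|}{2bp},\qquad
\delta=t\,\sqrt{b^2v^2+\frac{m^2\dot\vartheta^2}{4E^2}} . \tag{22}
$$

The ultrarelativistic phase is $bt$, but mixing requires both mass and shear. The angle of [2, 4] instead describes the mixing of chiralities in a mass matrix.

*Net asymmetry.* A unitary $2\times2$ matrix has equal off-diagonal moduli. The initial difference $f(E_-)-f(E_+)$ in a paired level is therefore multiplied by $1-2P+O(1/T)$. The unpaired level cannot oscillate. The cancellation found above is destroyed, and

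$$
\boxed{\;\frac{R_f^2S_f}{R_i^2S_i}\,(n_{\bar\nu}-n_\nu)_f
=4b_i\int\frac{d^3p}{(2\pi)^3}\,v\,(-f')\,P+O(T)
=2\langle P\rangle\,n_b+O(T).\;} \tag{23}
$$

The momenta and $n_b$ refer to $t_i$, and the average has the positive weight $v(-f')$.

The remainder collects the following contributions.

- The $O(E^{-2})$ error in $\alpha$ acts on $O(T^3)$ particles and gives $O(T)$.
- The $O(1/T)$ error in $P$ multiplies an occupation difference $O(1/T)$ and gives $O(T)$.
- Pair creation gives at most a constant times $\int d^3p/E^4=O(1/T)$.
- Levels with $p\le b$ at either end have density $O(1)$.
- Equation (21) has bounded derivatives with respect to $\vartheta_i$ and $\ln p_i$, so $|\partial P/\partial p_\perp|\le C/p$. Since $v/p\le1/m$, the total variation of $vf'P$ in $p_\perp$ is $O(1/T)$ and decays exponentially in $|p_3|/T$. Replacing the sum over $n$ by an integral thus costs $O(T)$. The same estimate with $P=1$ applies to eqn. (19).

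It follows that the leading term $\Delta n$ of eqn. (23) obeys, for every history,

$$
0\le\Delta n\le 2n_b\le\frac{b_iT^2}{3}. \tag{24}
$$

The sign is fixed by the handedness of space and is reversed in the mirror universe. If $S/R$ has different initial and final values, the lower inequality is strict. Indeed, as $p\to0$, eqn. (21) gives $P\to\sin^2[(\vartheta_f-\vartheta_i)/2]$, which is then nonzero for almost all directions.

The average $\langle P\rangle$ can be of order one even for an initially relativistic gas. First expand isotropically until the gas is nonrelativistic, which causes no conversion. Next increase $R$ slowly by a large factor. This takes $\vartheta$ towards $0$ or $\pi$, with vanishing conversion by the adiabatic theorem. Finally increase $S$ rapidly by a much larger factor, taking $\vartheta$ towards $\pi/2$. In these limits $P\to1/2$ for almost every momentum, and $\Delta n\to n_b$ by dominated convergence.

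*Comparison with the general formula.* The initial geodesic flow preserves $p$ and $\vartheta$, so it moves the initial data by isometries of eqn. (16). Hence $\mathbf n$ is fixed relative to $\hat{\mathbf p}_i$ and the symmetry axis $\mathbf z=\partial_z/S$. This axis is a Killing field with curl $4b\,\mathbf z$, so $\nabla_s\mathbf z=-2bv\,\hat{\mathbf p}_i\times\mathbf z$. Therefore $\omega=-2b_iv$, and eqn. (7) reproduces eqn. (23) in both coefficient and sign.

### B. Chiral gravitational waves in the early universe

Now take $\mathcal N=1$ and $g_{jk}=a^2(\delta_{jk}+h_{jk})$ in a large periodic box, with $h_{jk}$ a small tensor perturbation. Each Fourier mode evolves with a transfer function $\mathcal T_k(\eta)$, where $\eta$ is conformal time. We join a finite interval of this evolution to static eras by short transitions and later extend the interval. For small $h$ we have $\sup P<1$, so eqn. (7) applies.

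The unit helicity axis in the rest frame is $(\gamma u-\partial_t)/(\gamma v)$, with $\gamma=E/m$. The transverse part of its covariant derivative with respect to proper time is $-\frac12(\dot h\,\hat{\mathbf p})_\perp$. Thus, to first order,

$$
\delta\mathbf n=\mathbf n-\hat{\mathbf p}
=-\frac12\int d\eta\,\frac mE\,(\partial_\eta h\;\hat{\mathbf p})_\perp , \tag{25}
$$

evaluated on the unperturbed path $\mathbf x+r(\eta)\hat{\mathbf p}$, where $r=\int v\,d\eta$. Equation (7) needs nothing more, since at second order

$$
2P\omega=\tfrac12\,\hat{\mathbf p}\cdot(\delta\mathbf n\times\partial_s\delta\mathbf n).
$$

In terms of the comoving momentum $q$, we have $f'(E_i)\,\partial_s=(df/dq)\,\hat{\mathbf p}\cdot\partial_{\mathbf x}$.

Consider a right-handed mode

$$
h_{jl}=h_0\,\mathcal T_k\operatorname{Re}(\varepsilon_j\varepsilon_l\,e^{ikz}),\qquad \boldsymbol\varepsilon=\hat{\mathbf x}+i\hat{\mathbf y},
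$$

whose primordial mean square is $2h_0^2$. Let $\mu=\hat p_z$, and let $\hat{\boldsymbol\theta},\hat{\boldsymbol\phi}$ be the spherical unit vectors at $\hat{\mathbf p}$. Up to a constant phase, eqn. (25) gives

$$
\delta\mathbf n=-\frac{h_0}{2}\sqrt{1-\mu^2}\,
\operatorname{Re}\!\big[I\,(\mu\hat{\boldsymbol\theta}+i\hat{\boldsymbol\phi})\,e^{ikz}\big],\qquad
I=\int d\eta\,\frac mE\,\frac{d\mathcal T_k}{d\eta}\,e^{ik\mu r}. \tag{26}
$$

Consequently

$$
\tfrac12\,\hat{\mathbf p}\cdot\big[\delta\mathbf n\times(\hat{\mathbf p}\cdot\partial_{\mathbf x})\delta\mathbf n\big]
=-\tfrac18\,k\,h_0^2\,\mu^2(1-\mu^2)|I|^2 .
$$

A left-handed mode gives the opposite sign. For a statistically homogeneous and isotropic background with primordial spectra defined by $\langle h_{jl}h_{jl}\rangle=\int d\ln k\,(\mathcal P_R+\mathcal P_L)$, we obtain at second order in $h$

$$
\boxed{\;a^3(n_{\bar\nu}-n_\nu)=\frac1{16}\int dk\,(\mathcal P_R-\mathcal P_L)
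\int\frac{d^3q}{(2\pi)^3}\Big(-\frac{df}{dq}\Big)\mu^2(1-\mu^2)\,|I|^2 .\;} \tag{27}
$$

The kernel is nonnegative. Right-handed waves favor antineutrinos for every mass and expansion history.

In the radiation era, $a\propto\eta$ and the linearized Einstein equations give $\mathcal T_k=j_0(k\eta)$. Let $\eta_q$ be the time at which $am=q$, and put $y=k\eta_q$. Extending the interval to $(0,\infty)$ and integrating by parts,

$$
I=-\int_0^\infty dx\,j_0(x)\left[\frac{y^2}{(x^2+y^2)^{3/2}}+\frac{i\mu xy}{x^2+y^2}\right]
e^{i\mu y\operatorname{arsinh}(x/y)} .
$$

Since $|j_0|\le\min(1,1/x)$, we have $|I|\le1+\pi/2$. The first term in brackets has unit integral and concentrates at $x=0$ as $y\to0$. The second contributes $O(y\ln(1/y))$. Thus $I\to-1$ for waves that enter the horizon well after the gas has become nonrelativistic.

For a gas that decoupled while relativistic, let $T\propto1/a$ be its redshifted temperature. Then $\int(-df/dq)\,d^3q/(2\pi)^3=(aT)^2/12$, and the angular average of $\mu^2(1-\mu^2)$ is $2/15$. For such long waves, once they have decayed,

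$$
n_{\bar\nu}-n_\nu=\frac{T^2}{1440}\int d\ln k\;\frac ka\,(\mathcal P_R-\mathcal P_L). \tag{28}
$$

### C. Around black holes

A spatial reflection that is a symmetry of the field equation reverses helicity and commutes with the evolution. A state invariant under it therefore has zero total asymmetry at all times. This argument does not use the expansion or the closed slices of §II.

The Kerr geometry has such a reflection in its equatorial plane. In a reflection-symmetric state, any local excess above the plane is balanced by the opposite excess below it. An angular average of $|n_\nu-n_{\bar\nu}|$, as used in [4], therefore does not measure a net lepton number. Producing one from a symmetric state by gravity alone requires a geometry with a handedness, as in §§III.A and III.B.

## IV. Size of the asymmetry and its consequence

We normalize to the entropy density $s=2\pi^2g_*T^3/45$ and use $H=1.66\sqrt{g_*}\,T^2/M_{Pl}$, with $g_*=106.75$. For an initially relativistic gas in the Bianchi II universe, eqn. (23) gives

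$$
\frac{n_{\bar\nu}-n_\nu}{s}\simeq1\times10^{-6}\;\langle P\rangle\,\frac{b_i}{H_i}\,\frac{T_i}{10^{14}\ \mathrm{GeV}} . \tag{29}
$$

For a narrow band of waves entering the horizon at temperature $T_k\ll m$, eqn. (28) gives

$$
\frac{n_{\bar\nu}-n_\nu}{s}\simeq2\times10^{-9}\;\frac{T_k}{10^{14}\ \mathrm{GeV}}\int d\ln k\,(\mathcal P_R-\mathcal P_L). \tag{30}
$$

The anomalous charge induced by the same waves is proportional to $(k/a)^3$ [10, 11], whereas eqn. (28) is proportional to $T^2k/a$. Apart from numerical coefficients, the ratio is $(T_k/H_k)^2$, about $5\times10^7$ at $10^{14}$ GeV.

The mixing terms in eqns. (21) and (25) carry a factor $m/E$. The mechanism is therefore relevant to heavy Majorana neutrinos that become nonrelativistic while shear is present. It needs no violation of CPT. The mass breaks lepton number, the geometry supplies a handedness, and the shear drives the gas out of equilibrium.

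Equations (29) and (30) give the asymmetry stored in a collisionless species that is stable during the conversion. They are not predictions for the baryon asymmetry. That would require the transfer to light leptons and the washout in a specific model, which we have not calculated.

## V. Summary

Gravity induced neutrino–antineutrino oscillation can produce a net lepton asymmetry, although the two conversion probabilities are equal along each geodesic. The asymmetry is of order $T^2$ and is given for a general geometry by the curvature integral (6). When $\sup P<1$, it is also given by the oscillation formula (7). Neither expression depends on a tetrad.

In the Bianchi II universe the mixing angle is fixed by the shear. The equilibrium asymmetry $bT^2/6$ cancels against an unpaired level, and oscillation replaces it by $-2\langle P\rangle$ times that value. Chiral gravitational waves give an asymmetry of definite sign, with coefficient $1/1440$ at long wavelengths. The next step towards baryogenesis is to include decays and collisions in the transport equation (11).
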